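\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\iKM}{\hat{\mathrm{K}}^{\mathrm{M}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\df}[1]{\textsc{#1}}
\newcommand{\iso}{\overset{\cong}{\longrightarrow}}
\newcommand{\step}[1]{\par\vspace{6pt}\noindent\textbf{#1}}
\renewcommand{\rho}{\varrho}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A retraction for Milnor K-theory of henselian DVR's]{A retraction for Milnor K-theory of henselian discrete valuation rings with finite residue fields}
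\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahlhausen proved that a complete discrete valuation ring with finite residue field has the same improved Milnor K-groups as its quotient field in all degrees $n\geq 3$. We give a short proof by writing down the inverse map on symbols. The only non-elementary input is Kerz's theorem that the improved Milnor K-theory of a local ring is generated by symbols. The argument is the same in every characteristic and applies to henselian rings as well.
\end{abstract}

\maketitle

\section{Introduction}

Write $\iKM_*$ for the improved Milnor K-theory of \df{Gabber} and \df{Kerz} \cite{kerz}. Given a discrete valuation ring $\O$, its quotient field $F$ and its residue field $\kappa$, the Gersten conjecture predicts that
\begin{equation}\label{gersten}
0\longrightarrow \iKM_n\O\longrightarrow \iKM_nF\overset{\partial}{\longrightarrow}\iKM_{n-1}\kappa\longrightarrow 0
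\end{equation}
is exact for $n\geq1$. Only the injectivity on the left is in question. \df{Kerz} established it when $\O$ contains a field \cite[Prop.~10~(8)]{kerz}, and \df{Dahlhausen} when $\O$ is complete and $\kappa$ is finite \cite{dahlhausen}. From the complete case \df{L\"uders} deduced the excellent henselian one \cite[Thm.~5.1]{lueders}; for related results modulo $p^r$, obtained through syntomic cohomology, see \df{L\"uders} and \df{Morrow} \cite{lueders_morrow}. In this note we give a direct proof of \df{Dahlhausen}'s theorem, in the following slightly stronger form (Theorem~\ref{main}).

\begin{thm*}
Suppose that the discrete valuation ring $\O$ is henselian, for instance complete, and that its residue field is finite. Then the map
\[
\iota_*\colon \iKM_n\O\longrightarrow\iKM_nF
\]
coming from $\iota\colon\O\hookrightarrow F$ is split injective for every $n$ and bijective for $n\geq3$.
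\end{thm*}

The proof in \cite{dahlhausen} first shows that $\iKM_n\O$ is divisible, using the structure of $\mathrm{K}_2$ of a local field and a norm map for ramified extensions. It then appeals to \df{Sivitskii}'s theorem that $\KM_nF$ is uniquely divisible, to \df{Gersten}'s injectivity theorem for Quillen K-theory, and to the comparison of Milnor and Quillen K-theory by \df{Nesterenko} and \df{Suslin}. We appeal to none of these. The one non-elementary result that we quote, and which \cite{dahlhausen} needs too, is that $\iKM_n$ of any local ring is generated by symbols (Theorem~\ref{generation}).

Our plan is as follows. Fix a uniformiser $\pi$. For every uniformiser $x$, the symbol $\{\pi,1-x\}\in\KM_2F$ equals $\{\pi/x,1-x\}$, whose entries are units. This rule removes $\pi$ from any symbol which contains a principal unit. Symbols consisting of $\pi$ and Teichm\"uller representatives are sent to zero. It remains to see that the Steinberg relations $\{x,1-x\}=0$ are respected. By the five-term identity, it suffices to check this when $x$ is a uniformiser or a Teichm\"uller representative, and both cases are immediate (Theorem~\ref{retraction}).

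The tools are classical. The rule for removing $\pi$ is the map $\rho$ with which \df{Dennis} and \df{Stein} proved injectivity for $\mathrm{K}_2$ \cite{dennis_stein}; it was extended to higher degrees by \df{Suslin} and \df{Yarosh} \cite{suslin_yarosh}. See \df{Morrow} \cite[\S3.4]{morrow} for an account of this map, and compare \cite[\S3]{kerz_gersten}. We prove the two properties of $\rho$ that we need. The auxiliary ring in Section~\ref{section_retraction} is modelled on \df{Serre}'s construction of the tame symbol \cite[\S2]{milnor}. What we add is the observation that, once extended by zero on Teichm\"uller representatives, $\rho$ yields a retraction in all degrees.

\section{Milnor K-theory}

\begin{defin}
Let $(A,\mathfrak m)$ be a local ring. Its \df{Milnor K-theory} $\KM_*A$ is the quotient of the tensor algebra $\T_*A^\times$ by the two-sided ideal generated by all $u\otimes(1-u)$ with $u,1-u\in A^\times$. The class of $u_1\otimes\dots\otimes u_n$ is the \df{symbol} $\{u_1,\dots,u_n\}$.

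Let $A(t)$ and $A(t_1,t_2)$ be the localisations of $A[t]$ and $A[t_1,t_2]$ at the prime ideals generated by $\mathfrak m$. The \df{improved Milnor K-group} $\iKM_nA\subseteq\KM_nA(t)$ is the equaliser of the two maps $\KM_nA(t)\to\KM_nA(t_1,t_2)$ given by $t\mapsto t_1$ and $t\mapsto t_2$. It contains all symbols with entries in $A^\times$.
\end{defin}

\begin{thm}[{\cite[Thm.~13, Prop.~10~(4)]{kerz}}]\label{generation}
The natural map $\KM_nA\to\iKM_nA$ is surjective for every local ring $A$, and bijective if $A$ is a field.
\end{thm}

We identify the two theories for fields. Recall from \cite[\S1]{milnor} that the Milnor K-theory of a field is graded-commutative, that it satisfies $\{x,x\}=\{x,-1\}$, and that for a finite field it vanishes in degrees $\geq2$.

The residue field of $A(t)$ is infinite, so in $\KM_*A(t)$ we may argue by general position. The following standard lemma makes this precise.

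\begin{lemma}\label{generic}
Let $(G,\cdot)$ and $(M,+)$ be abelian groups and $H\subset G$ a subgroup of infinite index.
\begin{enumerate}
\item If $f\colon G\setminus H\to M$ satisfies $f(vw)=f(v)+f(w)$ whenever $v,w,vw\notin H$, then $f$ extends to a homomorphism $G\to M$.
\item If $Q\colon G\to M$ vanishes outside $H$ and $B(v,w):=Q(vw)-Q(v)-Q(w)$ is bilinear, then $Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All choices below are possible because finitely many cosets of $H$ never cover~$G$.

(i) For $v\in G$ choose $g$ with $g,vg\notin H$ and put $\tilde f(v):=f(vg)-f(g)$. A second choice $h$ gives the same value if $vgh\notin H$, since then
\[
f(vg)+f(h)=f(vgh)=f(g)+f(vh).
\]
Any two choices can be compared in this way with a third one, so $\tilde f$ is well defined. It extends $f$ by hypothesis. Choosing $g$ with $g,wg,vwg\notin H$, we get
\[
\tilde f(vw)=\bigl(f(vwg)-f(wg)\bigr)+\bigl(f(wg)-f(g)\bigr)=\tilde f(v)+\tilde f(w).
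\]

(ii) A homomorphism on $G$ which vanishes outside finitely many cosets of $H$ is zero, since each $v$ is a quotient $vg/g$ of elements outside these cosets. For $v\notin H$ this applies to $B(v,-)$, which vanishes outside $H\cup v^{-1}H$. It then applies to $B(-,w)$ for every $w$, so $B=0$. Hence it applies to $Q$.
\end{proof}

Next comes a form of the five-term identity.

\begin{lemma}\label{five}
Let $F$ be a field and let $x,y,z\in F\setminus\{0,1\}$ satisfy $1-z=(1-x)(1-y)$. Then
\begin{equation}\label{quotients}
1-\tfrac xz=\tfrac yz(1-x)\qquad\text{and}\qquad 1-\tfrac yz=\tfrac xz(1-y).
\end{equation}
If $(-,-)$ is an antisymmetric bilinear map on a subgroup of $F^\times$ which contains $\frac xz$, $\frac yz$, $1-x$ and $1-y$, then
\[
\bigl(\tfrac xz,1-x\bigr)+\bigl(\tfrac yz,1-y\bigr)=\bigl(\tfrac xz,1-\tfrac xz\bigr)+\bigl(\tfrac yz,1-\tfrac yz\bigr).
\]
\end{lemma}

\begin{proof}
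Both equations in \eqref{quotients} say that $z=x+y-xy$. They show that the two sides of the last formula differ by $(\frac xz,\frac yz)+(\frac yz,\frac xz)=0$.
\end{proof}

We can now construct the map of \df{Dennis} and \df{Stein}. One should think of $\rho(v)$ as the symbol $\{\pi,v\}$.

\begin{prop}[{cf.~\cite{dennis_stein,suslin_yarosh}}]\label{rho}
Let $A$ be a discrete valuation ring with uniformiser $\pi$ and infinite residue field.
\begin{enumerate}
\item For $v,w\in A^\times$ we have $\{v,-v\}=0$ and $\{v,w\}=-\{w,v\}$ in $\KM_2A$.
\item There is a homomorphism $\rho\colon 1+\pi A\to\KM_2A$ such that
\[
\rho(1-x)=\{\pi/x,1-x\}\qquad\text{for every uniformiser }x.
\]
\item For $v\in1+\pi A$ we have $\rho(v)\cdot\{-v\}=0$ in $\KM_3A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $v\notin1+\pi A$, then $-v=(1-v)/(1-v^{-1})$ is a quotient of units, so that $\{v,-v\}=\{v,1-v\}+\{v^{-1},1-v^{-1}\}=0$. Apply Lemma~\ref{generic}~(ii) to $1+\pi A\subset A^\times$ and $Q(v)=\{v,-v\}$, for which $B(v,w)=\{v,w\}+\{w,v\}$.

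(ii) The subgroup $H=1+\pi^2A$ of $G=1+\pi A$ has infinite index, and $G\setminus H$ consists of the elements $1-x$ with $x$ a uniformiser. Put $f(1-x):=\{\pi/x,1-x\}$. If $x,y,z$ are uniformisers with $1-z=(1-x)(1-y)$, then
\[
f(1-z)-f(1-x)-f(1-y)=\bigl\{\tfrac xz,1-x\bigr\}+\bigl\{\tfrac yz,1-y\bigr\},
\]
which is zero by (i) and Lemma~\ref{five}. So $f$ extends to $G$ by Lemma~\ref{generic}~(i).

(iii) Keep $G$ and $H$, and put $Q(v):=\rho(v)\cdot\{-v\}$. For $v=1-x\notin H$ we have $Q(v)=\{\pi/x,v,-v\}=0$ by (i). As $B(v,w)=\rho(v)\cdot\{w\}+\rho(w)\cdot\{v\}$ is bilinear, Lemma~\ref{generic}~(ii) gives $Q=0$.
\end{proof}

\section{The retraction \texorpdfstring{$\KM_nF\to\iKM_n\O$}{}}\label{section_retraction}

From now on $\O$ is a henselian discrete valuation ring with finite residue field $\kappa$ of characteristic $p$. We write $F$ for its quotient field, $\nu$ for the valuation and $\pi$ for a fixed uniformiser. The aim of this section is a map $\KM_nF\to\iKM_n\O$ which fixes all symbols of units. We first define it on a ring in which only the relations $\{x,-x\}=0$ are imposed.

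Let $U_1:=1+\pi\O$ and let $\mu\subset\O^\times$ be the group of roots of unity of order prime to~$p$. By Hensel's Lemma, $\O^\times=\mu\times U_1$, and $U_1$ is $m$-divisible for all $m$ prime to $p$. The elements $1-x$, with $x$ a uniformiser of $\O$, generate $U_1$, since they form the complement of a proper subgroup.

The ring $\O(t)$ is a discrete valuation ring with uniformiser $\pi$ and residue field $\kappa(t)$, so Proposition~\ref{rho} applies to it. We restrict its map $\rho$ to $U_1$ and extend by zero on $\mu$ to get a homomorphism
\[
\rho\colon\O^\times\longrightarrow\KM_2\O(t).
\]
In view of the generators of $U_1$, its values are sums of symbols with entries in $\O^\times$. For $\zeta\in\mu$ of order $m$ and $v=w^m$ with $w\in U_1$, we have $\rho(v)\cdot\{\zeta\}=\rho(w)\cdot\{\zeta^m\}=0$. So for every unit $u=\zeta v$, Proposition~\ref{rho}~(iii) gives
\begin{equation}\label{alternating}
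\rho(u)\cdot\{-u\}=\rho(v)\cdot\{-v\}+\rho(v)\cdot\{\zeta\}=0.
\end{equation}

\begin{defin}
Let $\Lambda$ be the quotient of $\T_*\O^\times$ by the two-sided ideal generated by all $u\otimes(-u)$, and write $[u]$ for the class of $u\in\O^\times$. Expanding $[uv][-uv]=0$ shows that $\Lambda$ is graded-commutative. Adjoin a variable $\Pi$ of degree one which anticommutes with all $[u]$, and divide by the monic polynomial $\Pi^2-\Pi[-1]$, which is central since $2[-1]=0$. The result is a graded-commutative ring
\[
L=\Lambda\oplus\Pi\Lambda,
\]
free over $\Lambda$ with basis $1,\Pi$. For $x=\pi^iu$ with $u\in\O^\times$ put $[x]:=i\Pi+[u]\in L_1$.
\end{defin}

The homomorphism $x\mapsto[x]$ induces a ring homomorphism $\T_*F^\times\to L$, and
\begin{equation}\label{minus}
[x][-x]=i^2\Pi^2+i\Pi\bigl([-u]-[u]\bigr)=(i^2+i)\,\Pi[-1]=0.
\end{equation}
We define an additive map $\Psi\colon L\to\KM_*\O(t)$ of degree zero by $\Psi(1)=1$, $\Psi(\Pi)=0$ and, for $m\geq1$ and $u_1,\dots,u_m\in\O^\times$,
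\begin{align*}
\Psi\bigl([u_1]\cdots[u_m]\bigr)&=\{u_1,\dots,u_m\},\\
\Psi\bigl(\Pi[u_1]\cdots[u_m]\bigr)&=\rho(u_1)\cdot\{u_2,\dots,u_m\}.
\end{align*}
This is well defined: the right-hand sides are multilinear, and they vanish if $u_{j+1}=-u_j$ for some $j$, by Proposition~\ref{rho}~(i) and \eqref{alternating}. The values of $\Psi$ are sums of symbols with entries in $\O^\times$, hence lie in $\iKM_*\O$. The formulas also show that
\begin{equation}\label{linear}
\Psi\bigl(\xi\,[u]\bigr)=\Psi(\xi)\cdot\{u\}\qquad\text{for }u\in\O^\times\text{ and }\xi\in L_n\text{ with }n\geq2.
\end{equation}

\begin{thm}\label{retraction}
For every $n\geq0$, the rule $\{x_1,\dots,x_n\}\mapsto\Psi([x_1]\cdots[x_n])$ defines a homomorphism
\[
r\colon\KM_nF\longrightarrow\iKM_n\O.
\]
It satisfies $r(\{u_1,\dots,u_n\})=\{u_1,\dots,u_n\}$ for all $u_1,\dots,u_n\in\O^\times$.
\end{thm}

\begin{proof}
Only the existence of $r$ needs proof. For $x\in F\setminus\{0,1\}$ put $s(x):=[x][1-x]$. These elements are central in $L$, so we have to show that they belong to the group
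\[
N:=\{\xi\in L_2\mid\Psi(\xi L)=0\}.
\]
For every uniformiser $\pi'$ we have $L=\Lambda+[\pi']\Lambda$. By \eqref{linear}, an element $\xi\in L_2$ therefore lies in $N$ as soon as
\[
\Psi(\xi)=0\qquad\text{and}\qquad\Psi\bigl([\pi']\,\xi\bigr)=0\quad\text{for a single uniformiser }\pi'.
\]

\step{Uniformisers.} Let $\nu(x)=1$. Then $s(x)=[x/\pi][1-x]+\Pi[1-x]$, whence
\[
\Psi(s(x))=\{x/\pi,1-x\}+\{\pi/x,1-x\}=0.
\]
For $\pi'=-x$ we have $[\pi']s(x)=0$ by \eqref{minus}. Thus $s(x)\in N$.

\step{Roots of unity.} Let $\zeta\in\mu\setminus\{1\}$. Then $1-\zeta$ is a unit, and
\[
\Psi(s(\zeta))=\{\zeta,1-\zeta\}=0,\qquad\Psi\bigl([\pi]s(\zeta)\bigr)=\rho(\zeta)\cdot\{1-\zeta\}=0.
\]
Thus $s(\zeta)\in N$.

\step{Reduction to these two cases.} We have $s(1-x)=-s(x)$ by anticommutativity, and $s(x^{-1})=-[x]\bigl([1-x]-[-x]\bigr)=-s(x)$ by \eqref{minus}. For $x,y,z\in F\setminus\{0,1\}$ with $1-z=(1-x)(1-y)$, Lemma~\ref{five} applied to $(a,b):=[a][b]$ gives
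\begin{equation}\label{five_s}
s(x)+s(y)-s(z)=s(x/z)+s(y/z).
\end{equation}

We first treat $\nu(x)=i\geq2$ by induction on $i$. Take $y=\pi$, so that $z=x+\pi-x\pi$ is a uniformiser as well. By \eqref{quotients}, both $x/z$ and $1-y/z$ have valuation $i-1$. Hence the four terms of \eqref{five_s} other than $s(x)$ lie in $N$, and so does $s(x)$. It follows that $s(x)\in N$ whenever one of $x$, $x^{-1}$, $1-x$ has positive valuation.

There remains the case where $x$ and $1-x$ are units and $x\notin\mu$. Let $z\in\mu\setminus\{1\}$ be congruent to $x$ modulo $\pi$, and take $y=(z-x)/(1-x)$. Then $s(z)\in N$, and $y$, $y/z$ and $1-x/z$ have positive valuation. Again \eqref{five_s} gives $s(x)\in N$.
\end{proof}

\section{The isomorphism in degrees \texorpdfstring{$n\geq3$}{at least 3}}

\begin{thm}\label{main}
Let $\O$ be a henselian discrete valuation ring whose residue field $\kappa$ is finite, and let $F$ be its quotient field. Then $\iota_*\colon\iKM_n\O\to\iKM_nF$ is split injective for every $n\geq0$. For $n\geq3$ it is an isomorphism
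\[
\iota_*\colon\iKM_n\O\iso\iKM_nF
\]
with inverse $r$.
\end{thm}

\begin{proof}
\textbf{Injectivity.} By Theorem~\ref{retraction}, the map $r\circ\iota_*$ fixes all symbols with entries in $\O^\times$. These generate $\iKM_n\O$ by Theorem~\ref{generation}, so $r\circ\iota_*=\mathrm{id}$.

\step{Surjectivity.} We recall the usual argument. Let $n\geq1$. As $\{\pi,\pi\}=\{\pi,-1\}$, the cokernel $C$ of $\iota_*$ is generated by the symbols $\{\pi,u_2,\dots,u_n\}$ with $u_j\in\O^\times$. Such a symbol vanishes in $C$ if some $u_j$ lies in $U_1$, because $U_1$ is generated by the elements $1-x$ with $x$ a uniformiser, and $\{\pi,1-x\}=\{\pi/x,1-x\}$. So its class depends only on the residues $\bar u_j\in\kappa^\times$. Since a pair $a,1-a\in\kappa^\times$ lifts to a pair $u,1-u\in\O^\times$, we obtain a surjection
\begin{equation}\label{cokernel}
\KM_{n-1}\kappa\longrightarrow C,\qquad\{\bar u_2,\dots,\bar u_n\}\longmapsto\{\pi,u_2,\dots,u_n\}.
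\end{equation}
For $n\geq3$ its source is zero, as $\kappa$ is finite.
\end{proof}

The tame symbol $\partial$, normalised by $\partial(\{\pi,u_2,\dots,u_n\})=\{\bar u_2,\dots,\bar u_n\}$, vanishes on symbols of units \cite[Lem.~2.1]{milnor}. It thus induces a left inverse of the surjection \eqref{cokernel}, and we recover the Gersten conjecture for $\O$.

\begin{cor}
For a henselian discrete valuation ring with finite residue field, the complex \eqref{gersten} is split exact for every $n\geq1$.
\end{cor}

\begin{remark}
The proofs remain valid word for word when $\kappa$ is any algebraic extension of $\F_p$. Indeed, the decomposition $\O^\times=\mu\times U_1$ still holds, and $\KM_m\kappa=0$ for $m\geq2$ because $\kappa$ is a union of finite fields.
\end{remark}

\begin{thebibliography}{9}

\bibitem{dahlhausen}
C.~Dahlhausen, \emph{Milnor K-theory of complete discrete valuation rings with finite residue fields}, J. Pure Appl. Algebra \textbf{222} (2018), 1355--1371; arXiv:1509.01087.

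\bibitem{dennis_stein}
R.~K.~Dennis and M.~R.~Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. \textbf{18} (1975), 182--238.

\bibitem{kerz_gersten}
M.~Kerz, \emph{The Gersten conjecture for Milnor K-theory}, Invent. Math. \textbf{175} (2009), 1--33.

\bibitem{kerz}
M.~Kerz, \emph{Milnor K-theory of local rings with finite residue fields}, J. Algebraic Geom. \textbf{19} (2010), 173--191.

\bibitem{lueders}
M.~L\"uders, \emph{On the relative Gersten conjecture for Milnor K-theory in the smooth case}, arXiv:2010.02622.

\bibitem{lueders_morrow}
M.~L\"uders and M.~Morrow, \emph{Milnor K-theory of $p$-adic rings}, arXiv:2101.01092.

\bibitem{milnor}
J.~Milnor, \emph{Algebraic K-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem{morrow}
M.~Morrow, \emph{$K_2$ of localisations of local rings}, arXiv:1205.0860.

\bibitem{suslin_yarosh}
A.~A.~Suslin and V.~A.~Yarosh, \emph{Milnor's $K_3$ of a discrete valuation ring}, in: Algebraic K-theory, Adv. Soviet Math. \textbf{4}, Amer. Math. Soc., 1991, 155--170.

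\end{thebibliography}

\end{document}
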